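\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{An equilibrium problem for matrix orthogonal polynomials\\ on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We formulate an equilibrium problem for a general matrix weight on the real line, with no reference to eigenvalues, eigenvectors or a spectral curve, and we prove that it has a unique solution. The solution consists of a matrix valued equilibrium measure and a matrix $g$-function. It determines the Christoffel--Darboux kernel in the whole complex plane, the matrix orthogonal polynomials, their norms and zeros, and the block Hankel determinants, with error bounds whose constants are absolute. For analytic weights of exponential size, depending in an arbitrary way on the large parameter $N$, the polynomials are obtained up to a power of $N$ and the zero counting function up to $O(\log^2N)$. For weights $e^{-NV}$ with a real analytic non-commuting potential $V$ with simple eigenvalues, we prove sine kernel universality for most $N$, at most points of the region where the equilibrium density is uniformly positive definite.
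\end{abstract}

\noindent\textbf{MSC classification numbers:} 42C05, 31A15, 30E15, 47A68, 47B35

\section{Introduction}

By a \emph{weight} we mean a $C^2$ function $W$ on $\R$, with values in the positive definite $r\times r$ matrices, that decays faster than every power of $|x|$. Its monic matrix valued orthogonal polynomials (MVOPs) $P_n(x)=x^nI+\cdots$ are defined by
\[
\int_\R P_n(x)W(x)P_m(x)^*\,dx=\delta_{n,m}\mathcal H_n .
\]
The orthonormal polynomials, the Christoffel--Darboux kernel and the block Hankel determinant are
\[
\Pi_n=\mathcal H_n^{-1/2}P_n,\qquad K_n(w,z)=\sum_{j=0}^n\Pi_j(w)^*\Pi_j(z),\qquad Z_n(W)=\prod_{j=0}^{n-1}\det\mathcal H_j .
\]
We refer to \cite{DPS} for the general theory. Our main interest is in weights that vary with a parameter $N$ comparable to the degree.

\begin{assumption}\label{ass}
The weights $W_N$ have the following properties.
\begin{itemize}
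\item[(a)] $W_N\le e^{-Nv_0}I$ on $\R$, where $v_0$ is continuous and $v_0(x)/\log|x|\to+\infty$ as $|x|\to\infty$, and $W_N\ge e^{-CN}I$ on $[-1,1]$.
\item[(b)] $W_N$ extends analytically to a fixed complex neighborhood $\Omega$ of $\R$, and $\|W_N\|\le e^{C_KN}$ on every compact $K\subset\Omega$.
\end{itemize}
\end{assumption}

No relation between the weights for different $N$ is required. Examples are $e^{-NV(x)}$ with a real analytic confining Hermitian potential $V$, the rescaled Hermite-type weights $e^{-Nx^2}e^{\sqrt NAx}e^{\sqrt NA^*x}$, and $e^{-Nx^2}Q_NQ_N^*$, where $Q_N$ is any product of $N$ factors from a finite family of matrix polynomials that are invertible on $\R$.

For $r=1$, the asymptotic theory rests on the equilibrium measure in an external field, following Gonchar--Rakhmanov \cite{GR} and Mhaskar--Saff \cite{MS}, see \cite{ST,DKMVZ}. The matrix results known to us reduce the exponential part of the problem to scalar potential theory. Dea\~no and Rom\'an \cite{DR}, continuing \cite{DKR}, obtain strong asymptotics for $e^{-Nv}M$ with $v$ scalar and $M$ independent of $N$, and Lahiry \cite{Lah} extends this to several cuts. For weights with algebraic eigenvectors one can pass to the spectral curve \cite{Cha,GK,BGK}. In this way Alves \cite{Alv} treats a family of $2\times2$ weights on $\R$ with a non-scalar exponential factor, a curve of genus zero and a one-cut equilibrium measure. The potential theory for vector polynomials in \cite{BP} concerns diagonal weights.

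The last section of \cite{DR} asks how to allow the matrix part of the weight to depend on $N$, and whether there is an equilibrium problem that avoids eigenvalues and eigenvectors. In this paper we give such a problem for every weight (Theorem \ref{th:eq}), and we show that it governs the MVOPs (Theorems \ref{th:main} and \ref{th:vary}). The trace of the matrix equilibrium density is the density of zeros. Its individual eigenvalues appear as the densities of sine kernels (Theorems \ref{th:sine} and \ref{th:weak}).

Several ideas are borrowed. Matrix Szeg\H o functions \cite{WM} solve a non-commutative Dirichlet problem, studied by Coifman--Semmes \cite{CS}, Donaldson \cite{Don} and Lempert \cite{Lem}. Our problem is a corresponding obstacle problem, and the uniqueness proof uses Donaldson's distance between Hermitian metrics. The penalization in the existence proof, and the use of H\"ormander's estimate \cite{Hor} to bound a kernel from below, follow scalar arguments of Berman \cite{Ber1,Ber2}. The passage from potentials to zeros is of the type found in \cite{Bla}, and normal families were used for universality by Lubinsky \cite{Lub}.

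Inequalities between Hermitian matrices are meant as quadratic forms. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, $A^{-*}=(A^{-1})^*$ and $z=x+iy$. Double integrals in the plane are taken with respect to area.

\section{Matrix equilibrium problem}

The map $\zeta=(z-i)/(z+i)$ takes $\R\cup\{\infty\}$ to the unit circle $\T=\{e^{i\theta}\}$, with $d\theta=2\,dx/(1+x^2)$. Let $\mathcal W$ be the Sobolev algebra of matrix functions on $\T$ with derivative in $L^2$.

\begin{definition}
A \emph{matrix potential} of mass $t>0$ is a function
\[
G(z)=(z\pm i)^t\,\Gamma_\pm(\zeta),\qquad \pm\Im z>0,
\]
where $\Gamma_+$ is analytic in $|\zeta|<1$, $\Gamma_-$ is analytic in $1<|\zeta|\le\infty$, both are continuous and invertible on the closures of these discs, their boundary values are in $\mathcal W$, and $\Gamma_+^*\Gamma_+=\Gamma_-^*\Gamma_-$ on $\T$. We put
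\[
h=G^*G,\qquad H=h^{-1},\qquad \hat h=\Gamma_\pm^*\Gamma_\pm,\qquad \hat H=\hat h^{-1}.
\]
Then $h$ is continuous in $\C$, and the jump $U=G_+G_-^{-1}$ on $\R$ is unitary. The \emph{density} of $G$ is the Hermitian matrix function
\[
\rho(x)=\frac{i}{2\pi}\,U'(x)U(x)^{-1}.
\]
\end{definition}

Thus $\Gamma_\pm^{-1}$ are the two matrix Szeg\H o functions of $\hat H$. Since $\det\Gamma_\pm$ have winding number zero, $\int\tr\rho\,dx=rt$. Two potentials are \emph{equivalent} if they differ by a constant unitary left factor in each half plane. The class of potentials is invariant under increasing affine changes of $x$.

Given a weight $W$, we set
\[
B(x)=G_+(x)W(x)G_+(x)^* .
\]
The \emph{equilibrium problem} asks for a potential of mass $t$ such that, almost everywhere on $\R$,
\begin{equation}\label{EL}
\text{(E1)}\quad\rho\ge0,\qquad\qquad \text{(E2)}\quad B\le I,\qquad\qquad \text{(E3)}\quad (I-B)\rho=0 .
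\end{equation}
Condition (E2) is the same as $W\le H$. The rank of $\rho(x)$ is allowed to depend on $x$.

These are the Euler--Lagrange conditions for an energy. Let $D_m(\hat H)$ be the Toeplitz determinant with $m\times m$ blocks and symbol $\hat H$, and let $\ell(\hat H)=\frac1{2\pi}\int\log\det\hat H\,d\theta$. The sequence $D_me^{-m\ell}$ is non-decreasing, by the matrix Szeg\H o theorem \cite{WM}. By Widom's theorem \cite{Wid} its limit is
\[
E(\hat H)=\det\big(\mathcal T(\hat H)\mathcal T(\hat H^{-1})\big),
\]
where $\mathcal T$ denotes the Toeplitz operator. The operator in this determinant is the identity minus a product of two Hilbert--Schmidt Hankel operators, so $E$ is continuous on the positive definite elements of $\mathcal W$. We define
\[
\mathcal S(G)=\log E(\hat H)+t\,\ell(\hat H)-rt^2\log2,\qquad
\mathcal I_W(G)=-\mathcal S(G)-\int_\R\tr(\rho\log B)\,dx .
\]
If $\rho\ge0$, then $\mathcal I_W(G)$ is well defined in $(-\infty,+\infty]$.

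\begin{theorem}\label{th:eq}
For every weight $W$ and every $t>0$, problem \eqref{EL} has a solution $G$, unique up to equivalence. Its density is bounded and has compact support. Among potentials of mass $t$, it minimizes $\mathcal I_W$ subject to \textup{(E1)} and it minimizes $\mathcal S$ subject to \textup{(E2)}. Moreover,
\[
\mathcal E_t(W):=\mathcal I_W(G)=-\mathcal S(G).
\]
\end{theorem}

We call $G$ the \emph{matrix $g$-function} and $\rho\,dx$ the \emph{matrix equilibrium measure}. Suppose that $\rho=0$ for $|x|\ge R$. We may arrange that $U=I$ for $x>R$. Then $U=e^{2\pi it}I$ for $x<-R$, by continuity of $\Gamma_\pm$ at $\zeta=1$. Hence $z^{-t}G(z)$ is analytic and invertible in $R<|z|\le\infty$, and we fix the representative by
\begin{equation}\label{kappa}
G(z)=z^t\big(\kappa+O(1/z)\big),\qquad \kappa>0 .
\end{equation}

\begin{example}
For $r=1$ we have $\log|G(z)|=\int\log|z-x|\,\rho(x)\,dx+\text{const}$, and a calculation with Fourier series gives
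\[
\mathcal I_W(G)=\int\!\!\int\log\frac1{|x-x'|}\,\rho(x)\rho(x')\,dx\,dx'-\int\rho\log W\,dx .
\]
Conditions \eqref{EL} are then the ones that characterize the classical equilibrium measure \cite{ST}. For $W=e^{-tv}$ we get $\rho=t\eta$, where $\eta$ is the density of the equilibrium probability measure of $v$, and $G$ is a constant multiple of $e^{tg}$ with the usual $g$-function. For a diagonal weight, $G$ is the direct sum of the scalar solutions.
\end{example}

\section{Main results}

Fix $n\ge1$, and let $G$ be the matrix $g$-function of $W$ with mass $t=n+\frac12$. All error terms are expressed by one number $\Theta=R\Lambda$, where $R,\Lambda>0$ are any constants such that
\begin{equation}\label{control}
\rho\le\Lambda I,\qquad B(x)\le\frac{I}{\Lambda|x|}\quad\text{for }|x|\ge R,\qquad \Theta=R\Lambda\ge8 .
\end{equation}
Such constants exist by Theorem \ref{th:eq}. By (E3), $\rho$ is supported in $[-R,R]$.

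\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that the following holds for all $r$, $W$ and $n$, with $L=C\,\Theta\log\Theta$.
\begin{enumerate}
\item[(i)] For every $z\in\C$,
\[
L^{-1}\,G(z)^*G(z)\le(R+|z|)\,K_n(z,z)\le L\,G(z)^*G(z).
\]
\item[(ii)] The zeros of $\det P_n$ lie in $[-\sqrt5R,\sqrt5R]$. If $z\notin\R$ is at distance $d_n(z)$ from them, then
\[
\Pi_n(z)=\frac{\Phi_n(z)\,G(z)}{(R+|z|)^{1/2}},\qquad \|\Phi_n(z)\|^2\le L,\qquad \|\Phi_n(z)^{-1}\|^2\le L\Big(1+\frac{5R^2}{d_n(z)^2}\Big).
\]
The norms satisfy $L^{-1}\kappa^{-2}\le\mathcal H_n\le L\kappa^{-2}$.
\item[(iii)] If $\nu_n$ counts the $rn$ zeros of $\det P_n$ with multiplicity, then
\[
\sup_{x\in\R}\Big|\nu_n\big((-\infty,x]\big)-\int_{-\infty}^x\tr\rho\Big|\le Cr\log^2\Theta .
\]
\item[(iv)] $0\le nr\log(2\pi)-\mathcal E_n(W)-\log Z_n(W)\le nr\log L$.
\end{enumerate}
\end{theorem}

The singular values of $\Pi_n(z)$ may have different exponential orders, and part (ii) controls all of them. For the scalar Hermite weight we can take $\Theta\asymp n$, and $RK_n(0,0)\asymp n\,h(0)$. So the upper bound in (i) is sharp up to the logarithm.

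The next result bounds $\Theta$ directly from the weight. It needs no regularity of the equilibrium measure.

\begin{theorem}\label{th:vary}
\begin{enumerate}
\item[(i)] Under Assumption \ref{ass}, if $n=O(N)$, then \eqref{control} holds with $R=O(1)$ and $\Lambda=O(N)$.
\item[(ii)] Replace \textup{(b)} by the condition that $W_N\in C^\infty$ and $\|W_N^{(k)}\|\le C_{K,k}\,e^{C_KN}$ on every compact $K\subset\R$, for all $k\ge0$. If $n=O(N)$, then \eqref{control} holds with $R=O(1)$ and $\Lambda=e^{o(N)}$.
\item[(iii)] Let $W$ be a fixed weight, analytic in a strip around $\R$, with $\log\|W(z)\|\le C(1+|z|)^a$ in the strip and $\|W(x)\|\le Ce^{-|x|^b}$ on $\R$, for some $a,b>0$. Then \eqref{control} holds with $\Theta=n^{O(1)}$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

Thus, under Assumption \ref{ass}, $\|\Phi_n^{\pm1}\|=O(\sqrt{N\log N})$ on compact subsets of $\C\setminus\R$, the error in the zero counting function is $O(r\log^2N)$, and $\log Z_n=-\mathcal E_n+O(rN\log N)$. The size $r$ may depend on $N$. Part (ii) covers $e^{-NV}$ for every confining Hermitian $V\in C^\infty$, and gives the $N$-th root asymptotics $\|\Phi_n^{\pm1}\|^{1/N}\to1$ off the real line.

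For the local statistics we fix $r$, take $n=N$, and write $G_N$, $\rho_N$ for the solution of mass $N+\frac12$ associated with $W_N$. We put
\[
\mathcal K_N(x,x')=G_{N+}(x)^{-*}K_N(x,x')\,G_{N+}(x')^{-1},\qquad
\mathbb S_\varrho(s)=e^{-\pi i\varrho s}\,\frac{\sin(\pi\varrho s)}{\pi s}.
\]
For a positive definite matrix $\varrho$, the kernel $\mathbb S_\varrho$ is, up to conjugation, a direct sum of sine kernels whose densities are the eigenvalues of $\varrho$. On an interval where $\rho_N>0$ we have $B=I$, so $\mathcal K_N$ differs from $W_N(x)^{1/2}K_N(x,x')W_N(x')^{1/2}$ by a pointwise unitary conjugation. We are interested in the limit
\begin{equation}\label{sine}
\frac1N\,\mathcal K_N\Big(x_N+\frac sN,\,x_N+\frac{s'}N\Big)-\mathbb S_{\rho_N(x_N)/N}(s-s')\longrightarrow0,
\end{equation}
locally uniformly in $s,s'\in\R$.

\begin{theorem}\label{th:sine}
Let $W_N=e^{-NV}$, where $V$ is Hermitian and real analytic, and its smallest eigenvalue divided by $\log|x|$ tends to $+\infty$. Let $J$ be a compact interval on which $V$ has simple eigenvalues. Suppose that $\rho_N\ge cNI$ in a fixed neighborhood of $J$, for some $c>0$ and all large $N$. Then there are a set of integers of density one, and sets $J_N\subset J$ with $|J\setminus J_N|=O(N^{-1/12})$, such that \eqref{sine} holds along these integers for every choice of $x_N\in J_N$.
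\end{theorem}

The hypothesis on $\rho_N$ holds whenever the exponential rate of the matrix part is small enough.

\begin{theorem}\label{th:weak}
Let $v$ be scalar and real analytic with $v(x)/\log|x|\to+\infty$. Let $J$ be a compact interval on which its equilibrium density $\eta$ is positive. Let $W_N=e^{-Nv}M_N$ satisfy Assumption \ref{ass}, with $\|M_N^{\pm1}\|\le e^{C_K\tau_N}$ on every compact $K\subset\Omega$, where $\tau_N\ge\log N$. There are $\varepsilon_0,C>0$, depending only on $r$, $v$, $J$ and the fixed data in these bounds, such that for large $N$ with $\tau_N\le\varepsilon_0N$,
\begin{equation}\label{weak}
\|\rho_N-N\eta I\|\le C\tau_N\qquad\text{in a fixed neighborhood of }J .
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] If $\tau_N=o(N)$, then \eqref{sine} holds along all integers, for every choice of $x_N\in J$.
\item[(ii)] If $V_1$ is Hermitian and real analytic, has simple eigenvalues on $J$, and $\|V_1\|\le C(1+|v|)$ on $\R$, then Theorem \ref{th:sine} applies to $V=vI+\varepsilon V_1$ for all small $\varepsilon>0$.
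\end{enumerate}
\end{theorem}

Part (i) includes $e^{-Nx^2}e^{\sqrt NAx}e^{\sqrt NA^*x}$ for an arbitrary matrix $A$. Part (ii) includes
\[
V(x)=\begin{pmatrix}x^2+\varepsilon&\varepsilon\sin x\\ \varepsilon\sin x&x^2-\varepsilon\end{pmatrix},
\]
whose spectral curve has infinite genus.

\section{Properties of matrix potentials}

Define $\hat\rho$ by $\hat\rho\,d\theta=\rho\,dx$. Since $U=e^{it(2\pi-\theta)}\Gamma_+\Gamma_-^{-1}$ for $0<\theta<2\pi$, we have
\begin{equation}\label{modes}
\Gamma_+^{-1}\partial_\theta\Gamma_+-\Gamma_-^{-1}\partial_\theta\Gamma_-=i\,\Gamma_+^{-1}(tI-2\pi\hat\rho)\,\Gamma_+ .
\end{equation}
The first term on the left has only positive Fourier modes, and the second only negative ones.

\begin{lemma}\label{lem:fact}
Every positive definite $\hat h\in\mathcal W$ comes from exactly one pair $\Gamma_\pm$ with $\Gamma_+(0)>0$ and $\Gamma_-(\infty)>0$. We have $\|\partial_\theta\Gamma_\pm\|_{L^2}\le C\|\partial_\theta\hat h\|_{L^2}$, where $C$ depends only on $r$ and $\max\|\hat h^{\pm1}\|$. If $\hat h_j\to\hat h$ weakly in $\mathcal W$, then $\Gamma_{j\pm}\to\Gamma_\pm$ uniformly and $\hat\rho_j\to\hat\rho$ weakly in $L^2$.
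\end{lemma}

\begin{proof}
The quotient of two factors in the same disc is unitary on $\T$, so it is constant by reflection. This gives uniqueness. For $\Gamma=\Gamma_\pm$ and $A=(\partial_\theta\Gamma)\Gamma^{-1}$ we have $\Gamma^{-*}(\partial_\theta\hat h)\Gamma^{-1}=A+A^*$. The functions $A$ and $A^*$ have no Fourier modes in common, which gives the estimate. The embedding of $\mathcal W$ in $C(\T)$ is compact, so the estimate and uniqueness give the last statement.

If $\hat h$ is a trigonometric polynomial of degree $m$, the matrix Fej\'er--Riesz theorem \cite{Eph} provides factors $\Gamma_\pm$ that are polynomials of degree $m$ in $\zeta^{\pm1}$. Existence in general follows by approximation and the same compactness.
\end{proof}

Let $\delta_\R$ denote Lebesgue measure on $\R$, regarded as a measure in the plane.

\begin{lemma}
Let $G,G_1,G_2$ be potentials of any masses, let $p$ be a row vector polynomial, and put $f=pG^{-1}$ and $T=G_1G_2^{-1}$. In the sense of distributions,
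\begin{align}
\Delta\log|\det G|&=2\pi\tr\rho\;\delta_\R,\label{lapdet}\\
\Delta|f|^2&=4|f'|^2-4\pi f_+\rho f_+^*\,\delta_\R,\label{lapf}\\
\Delta\|T\|_2^2&=4\|T'\|_2^2+4\pi\tr\big(\rho_1T_+T_+^*-\rho_2T_+^*T_+\big)\,\delta_\R .\label{lapT}
\end{align}
If $\rho\ge0$, and $B\le I$ on $[-1,1]$, then
\begin{equation}\label{growth}
\|G(z)\|^2\le(1+2|z|)^{2t}\max_{[-1,1]}\|W^{-1}\| .
\end{equation}
\end{lemma}

\begin{proof}
The derivatives of $\Gamma_\pm$ are of Hardy class $H^2$. Hence $G'(x\pm iy)\to G_\pm'(x)$ almost everywhere and in $L^2_{\rm loc}$, and Green's formula can be used up to $\R$. We have $\partial_yh=2iG^*G'-i\partial_xh$ and
\begin{equation}\label{jump0}
G_+^*G_+'-G_-^*G_-'=G_+^*U'G_-=-2\pi i\,G_+^*\rho\,G_+ .
\end{equation}
Therefore
\begin{equation}\label{jump}
(\partial_yh)_+-(\partial_yh)_-=4\pi G_+^*\rho\,G_+,\qquad
(\partial_yH)_+-(\partial_yH)_-=-4\pi G_+^{-1}\rho\,G_+^{-*}.
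\end{equation}
The three formulas follow, because the functions involved are $\frac12\log\det h$, $pHp^*$ and $\tr(h_1H_2)$. If $\rho\ge0$, then \eqref{jump} shows that $\log|G\xi|$ is subharmonic in $\C$ for each vector $\xi\ne0$. It equals $t\log|z|+O(1)$ at infinity, and $h\le W^{-1}$ on $[-1,1]$. Comparison with $t\log|z+\sqrt{z^2-1}|$ gives \eqref{growth}.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $G$ have integer mass $m$, and let $Z_m(H)$ be the block Hankel determinant of the moments of $H$ of order at most $2m-2$. Then
\begin{equation}\label{HT}
Z_m(H)=(2\pi)^{mr}2^{-rm^2}D_m(\hat H)\le(2\pi)^{mr}e^{\mathcal S(G)} .
\end{equation}
If $G$ is given by matrix polynomials $G_\pm$ in the two half planes, then equality holds. In that case the reproducing kernel of the polynomials of degree less than $m$ in $L^2(H)$ is
\begin{equation}\label{BS}
K^G(w,z)=\frac{G_+(w)^*G_+(z)-G_-(w)^*G_-(z)}{2\pi i(\bar w-z)},\qquad K^G(x,x)=G_+^*\rho\,G_+ .
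\end{equation}
\end{lemma}

\begin{proof}
In the basis $(x-i)^j(x+i)^{m-1-j}$, the Gram matrix of $H$ is $\pi$ times the Toeplitz matrix of $\hat H$. The scalar change of basis from the monomials has determinant of modulus $2^{m(m-1)/2}$. This gives the identity in \eqref{HT}, and the inequality is $D_me^{-m\ell}\le E$.

Let $G_\pm$ be polynomials. For $k\ge m$, the function $\zeta^k\Gamma_-$ is a polynomial of degree $k$. Since $\Gamma_-\hat H=\Gamma_-^{-*}$ has no negative modes, it is an orthonormal polynomial for $\hat H\,d\theta/2\pi$. Hence $D_{k+1}/D_k=|\det\Gamma_-(\infty)|^{-2}=e^\ell$, and equality holds in \eqref{HT}.

The kernel $K^G$ is a polynomial of degree less than $m$ in $\bar w$ and in $z$. If $\deg p<m$ and $\Im z>0$, Cauchy's theorem gives
\[
\int_\R p(x)H(x)K^G(x,z)\,dx=\frac1{2\pi i}\int_\R\frac{(pG_+^{-1})(x)\,G_+(z)-(pG_-^{-1})(x)\,G_-(z)}{x-z}\,dx=p(z).
\]
The value on the diagonal comes from \eqref{jump0}.
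\end{proof}

\section{Proof of Theorem \ref{th:eq}}

For any potential, $B(x)\to0$ as $|x|\to\infty$. So the density of any solution has compact support.

\subsection{Uniqueness}

Let $G_1,G_2$ be solutions normalized as in \eqref{kappa}. Put $T=G_1G_2^{-1}$ and
\[
Y_1=T_+T_+^*=G_{1+}H_2G_{1+}^*,\qquad Y_2=(T_+^*T_+)^{-1}=G_{2+}H_1G_{2+}^* .
\]
By (E2), $Y_j\ge B_j$. If $e$ is a unit vector in the range of $\rho_j(x)$, then $B_je=e$, and so $e^*Y_je\ge1\ge e^*Y_j^{-1}e$. By \eqref{lapT},
\[
\Delta\big(\|T\|_2^2+\|T^{-1}\|_2^2\big)=4\|T'\|_2^2+4\|(T^{-1})'\|_2^2+4\pi\sum_{j=1,2}\tr\big(\rho_j(Y_j-Y_j^{-1})\big)\delta_\R\ge0 .
\]
A bounded subharmonic function in $\C$ is constant, so every term vanishes. Thus $T$ is constant in each half plane and $Y_1$ is constant. For $e$ in the range of $\rho_1(x)$ we get $e^*(Y_1-B_1)e=0$, hence $Y_1e=e$. This means that $\rho_1(Y_1-I)=0$ almost everywhere.

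If $Y_1\ne I$, there is therefore a fixed $\xi\ne0$ with $\rho_1\xi=0$ almost everywhere. Then $U_1^{-1}\xi$ is constant, so it equals $\xi$. It follows that $G_1^{-1}\xi$ has no jump on $\R$. It is then an entire function that tends to zero at infinity, which is impossible. Hence $Y_1=I$, and the two solutions are equivalent.

\subsection{Existence}

\emph{Reduction.} Put $\hat W=(1+x^2)^tW$, so that $B=\Gamma_+\hat W\Gamma_+^*$. By \eqref{growth}, any solution satisfies $\hat h\le C_0I$ on $\T$, where $C_0$ depends only on $t$ and on the restriction of $W$ to $[-1,1]$. Choose $X\ge1$ such that $\hat W<I/C_0$ for $|x|\ge X$. Change $\hat W$ on $|x|>X$, keeping this inequality, so that it becomes $C^2$ and positive definite on all of $\T$. A solution for the new $\hat W$ has $\rho=0$ on $|x|>X$, and it also solves the original problem. So we assume that $\hat W\in C^2(\T)$ is positive definite.

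For each integer $k\ge1$ we will solve the penalized equation
\begin{equation}\label{pen}
2\pi\hat\rho=t\,B^k .
\end{equation}

\emph{A comparison principle.} Let $G_1,G_2$ have the same mass, with factors $\Gamma_{j\pm}$ of class $C^1$ up to $\T$. For $T=G_1G_2^{-1}$ we have $T_+=U_1T_-U_2^{-1}$. The maximum $\lambda$ of $\|T\|$ over both closed half planes is attained at some $x_0\in\R\cup\{\infty\}$. Take unit vectors with $T_+e_2=\lambda e_1$ and $T_+^*e_1=\lambda e_2$ at $x_0$. We claim that, at this point,
\begin{equation}\label{comp}
e_1^*\hat\rho_1e_1\le e_2^*\hat\rho_2e_2 .
\end{equation}
After a rotation of $\T$ we may assume that $x_0$ is finite. Consider $u_+=e_1^*Te_2$ in the upper half plane and $u_-=e_1^*U_1(x_0)\,T\,U_2(x_0)^{-1}e_2$ in the lower one. Their real parts are maximal at $x_0$, so $\Re(iu_+')\le0\le\Re(iu_-')$ there. Differentiating $T_+=U_1T_-U_2^{-1}$ at $x_0$ gives
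\[
u_+'-u_-'=-2\pi i\lambda\,(e_1^*\rho_1e_1-e_2^*\rho_2e_2),
\]
and \eqref{comp} follows.

\emph{A priori bounds.} Let $G$ solve \eqref{pen}. Then $\hat\rho\in\mathcal W$, so $\partial_\theta\Gamma_\pm\in\mathcal W$ by \eqref{modes}. Let $G^W$ be the potential with $\hat h=\hat W^{-1}$, and let $\hat\rho^W$ be its density. The identity for $A+A^*$ in the proof of Lemma \ref{lem:fact} shows that the derivatives of its factors are in $\mathcal W$ too. It also bounds
\[
C_1=\frac{2\pi}t\max\|\hat\rho^W\|\ge1
\]
in terms of $r$, $t$ and the $C^2$ norms of $\hat W^{\pm1}$.

Apply \eqref{comp} to $(G_1,G_2)=(G,G^W)$. Here $T_+T_+^*=B$, and we obtain
\begin{equation}\label{ap1}
B^k\le C_1I\qquad\text{on }\T.
\end{equation}
Next apply it to $(G_1,G_2)=((z\pm i)^tI,\,G)$. Now $\lambda^2=\max_\T\|\hat H\|$ and $\Gamma_+^*e_2=e_1/\lambda$. Therefore
$1\le e_2^*B^ke_2\le C_1e_2^*Be_2\le C_1\lambda^{-2}\max\|\hat W\|$.
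Together with \eqref{ap1}, this gives
\begin{equation}\label{ap2}
\big(C_1\max\|\hat W\|\big)^{-1}I\le\hat h\le C_1\hat W^{-1}.
\end{equation}
By \eqref{modes}, \eqref{ap1} and \eqref{ap2}, $\hat h$ is bounded in $\mathcal W$. All these bounds are uniform in $k$, and uniform along the homotopy $(1-s)I+s\hat W$, $0\le s\le1$.

\emph{Solution of the penalized equation.} In the variable $\zeta$, the first formula in \eqref{jump} reads
\[
4\pi\Gamma_+^*\hat\rho\,\Gamma_+=2t\hat h+\partial_{n_+}\hat h+\partial_{n_-}\hat h,
\]
with normals pointing into the two discs. Let $\mathcal D$ be the Fourier multiplier $e^{ij\theta}\mapsto|j|e^{ij\theta}$, and let $\mathcal P$ be the Poisson extension. Green's formula gives $\partial_{n_+}\hat h=-\mathcal D\hat h-\mathcal P^*(4\Gamma_+'^{\,*}\Gamma_+')$. The same holds for the outer disc after inversion. Thus
\[
2\pi\Gamma_+^*\hat\rho\,\Gamma_+=t\hat h-\mathcal D\hat h-\mathcal N(\hat h),
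\]
where $\mathcal N$ is the mean of the two terms containing $\mathcal P^*$.

By Carleman's inequality, $\mathcal P$ maps $L^2(\T)$ boundedly into $L^4$ of the disc. So $\mathcal P^*$ maps $L^{4/3}$ into $L^2(\T)$, and Lemma \ref{lem:fact} gives $\|\mathcal N(\hat h)\|_{L^2}\le C\|\partial_\theta\hat h\|_{L^2}^2$. Suppose that $\hat h_j\to\hat h>0$ weakly in $\mathcal W$. Then $\Gamma_j'^{\,*}\Gamma_j'$ is bounded in $L^2$ of the disc and converges pointwise, hence in $L^{4/3}$. Therefore $\mathcal N(\hat h_j)\to\mathcal N(\hat h)$ in $L^2$.

Equation \eqref{pen} is equivalent to
\begin{equation}\label{fix}
\hat h=(1+\mathcal D)^{-1}\big[(1+t)\hat h-t\,\hat h(\hat W\hat h)^k-\mathcal N(\hat h)\big].
\end{equation}
We have shown that the right side is a continuous compact map on closed bounded sets of uniformly positive definite elements, in the real Hilbert space of Hermitian elements of $\mathcal W$. By the a priori bounds, the Leray--Schauder degree of \eqref{fix} on the open set $\{\|\hat h\|_{\mathcal W}<C,\ \hat h>I/C\}$, with $C$ large, is constant along the homotopy.

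For $\hat W=I$ we have $C_1=1$, so $\hat h=I$ is the only solution, by \eqref{ap2}. The linearization of the equation at this solution is $(1+\mathcal D)^{-1}(\mathcal D+tk)$, which is invertible. Hence the degree is $\pm1$, and \eqref{pen} has a solution $\hat h_k$.

\emph{The limit $k\to\infty$.} A subsequence of $\hat h_k$ converges weakly in $\mathcal W$ to a positive definite $\hat h$. By Lemma \ref{lem:fact}, $B_k\to B$ uniformly and $\hat\rho_k\to\hat\rho$ weakly. By \eqref{ap1}, $0\le2\pi\hat\rho\le tC_1I$ and $B\le I$. Finally,
\[
\|(I-B_k)B_k^k\|\le\max\big(1/k,\;C_1(C_1^{1/k}-1)\big)\to0,
\]
which gives (E3).

\subsection{Minimality}

We first show that any two potentials of mass $t$ satisfy
\begin{equation}\label{subgrad}
\mathcal S(G_2)\ge\mathcal S(G_1)+\int_\R\tr(\rho_1\log Y)\,dx,\qquad Y=G_{1+}H_2G_{1+}^* .
\end{equation}
By Lemma \ref{lem:fact} and the continuity of $E$, we may assume that $\hat h_1$ is a trigonometric polynomial. For large $m$, the potential $G^{(m)}=(z\pm i)^{m-t}G_1$ is then polynomial, and its density is $\rho_1+\frac{m-t}{\pi(1+x^2)}I$.

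Let $P$ be the orthogonal projection in $L^2(\R,\C^r)$ onto $\{p\,(G^{(m)}_+)^{-1}:\deg p<m\}$. The compression to this space of multiplication by $Y$ has determinant $D_m(\hat H_2)/D_m(\hat H_1)$. Jensen's inequality in an eigenbasis of the compression, together with \eqref{BS}, gives
\[
\log\frac{D_m(\hat H_2)}{D_m(\hat H_1)}\ge\operatorname{Tr}(P\log Y)=\int_\R\tr(\rho_1\log Y)\,dx+(m-t)\big(\ell(\hat H_2)-\ell(\hat H_1)\big).
\]
Letting $m\to\infty$ proves \eqref{subgrad}.

If $G_1$ satisfies (E1) and $G_2$ satisfies (E2), then $Y\ge B_1$. The logarithm is operator monotone, so \eqref{subgrad} gives $\mathcal S(G_2)\ge-\mathcal I_W(G_1)$. The solution $G$ of \eqref{EL} can play both roles, and $\mathcal S(G)=-\mathcal I_W(G)$ because $\rho\log B=0$. This completes the proof.\qed

\section{Proof of Theorem \ref{th:main}}

In this section $C$ denotes absolute constants. For parts (i)--(iii) we replace $W(x)$ by $W(Rx)$, so that $R=1$ and $\Lambda=\Theta\ge8$. For row vector polynomials we write $\|p\|^2=\int pWp^*\,dx$. We will use the extremal property
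\begin{equation}\label{extremal}
\xi^*K_n(z,z)\xi=\max\big\{|p(z)\xi|^2:\ \deg p\le n,\ \|p\|\le1\big\}.
\end{equation}

\subsection{A $\dbar$ equation}

Let $\widetilde G=G$ for $y>0$ and $\widetilde G(z)=U(x)G(z)$ for $y<0$. This function is continuous, it belongs to $W^{1,2}_{\rm loc}$, and $\widetilde G^*\widetilde G=h$. For row vector functions $u$ define
\[
\dbar_\rho u=\dbar u-iua,\qquad a(z)=\pi\rho(x)\,\mathbf 1_{y<0}.
\]
Since $\dbar\widetilde G=-ia\widetilde G$, we have $\dbar(u\widetilde G)=(\dbar_\rho u)\widetilde G$ for $u\in W^{1,2}_{\rm loc}$. Thus $\dbar_\rho u=0$ if and only if $u\widetilde G$ is analytic.

\begin{lemma}\label{lem:dbar}
Let $\rho$ be any measurable function with $0\le\rho\le\Lambda I$.
\begin{enumerate}
\item[(a)] On every disc $\mathbb D_0$ with center $z_0$ and radius $d=1/(8\pi\Lambda)$ there is a matrix function $\Psi$ with $\dbar_\rho\Psi=0$ and $\|\Psi-I\|\le\frac13$, whose modulus of continuity is bounded in terms of $\Lambda$. If $\dbar_\rho u=0$ in $\mathbb D_0$, then $u\Psi^{-1}$ is analytic, and $|u(z_0)|^2\le Cd^{-2}\iint_{\mathbb D_0}|u|^2$.
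\item[(b)] Let $\gamma,d>0$ and $\omega=1+|z-z_0|^2/d^2$. Whenever the right side below is finite, the equation $\dbar_\rho u=g$ has a solution $u\in W^{1,2}_{\rm loc}(\C)$ with
\[
\iint|u|^2\omega^{-\gamma}\le\frac{d^2}\gamma\iint|g|^2\omega^{2-\gamma}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Cauchy transform $\mathcal Cu(z)=\frac1\pi\iint_{\mathbb D_0}u(w)(z-w)^{-1}$ has norm at most $2d$ on bounded functions. So $\Psi\mapsto I+\mathcal C(i\Psi a)$ is a contraction with constant $\frac14$. Its fixed point has the stated properties, and $\dbar(u\Psi^{-1})=(\dbar_\rho u)\Psi^{-1}$.

(b) Let $\varphi=\gamma\log\omega$. The formal adjoint of $\dbar_\rho$ in $L^2(e^{-\varphi})$ is $\dbar_\rho^*\psi=-\partial\psi+(\partial\varphi)\psi+i\psi a$. Its commutator with $\dbar_\rho$ is
\[
[\dbar_\rho,\dbar_\rho^*]\psi=\tfrac14(\Delta\varphi)\psi-\psi\,\partial_ya .
\]
Here $\frac14\Delta\varphi=\gamma d^{-2}\omega^{-2}$ and $-\partial_ya=\pi\rho\,\delta_\R\ge0$. Mollifying $a$ and passing to the limit, we obtain for all test functions
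\[
\iint|\dbar_\rho^*\psi|^2e^{-\varphi}\ge\gamma d^{-2}\iint|\psi|^2\omega^{-2}e^{-\varphi}.
\]
The Cauchy--Schwarz inequality and the Hahn--Banach theorem give a weak solution with the stated bound. It lies in $W^{1,2}_{\rm loc}$ because $\dbar u\in L^2_{\rm loc}$.
\end{proof}

\subsection{Upper bound for the kernel}

Let $\deg p\le n$, $\|p\|=1$ and $f=pG^{-1}$. Since $t=n+\frac12$, we have $f=\sum_{k\ge0}c_kz^{-k-1/2}$ for $|z|>1$. Conditions \eqref{EL} and \eqref{control} imply $\rho\le\Lambda B$. We integrate \eqref{lapf} over a large disc, where the boundary term tends to zero. This gives the basic estimate
\begin{equation}\label{Dir}
\iint_\C|f'|^2=\pi\int_\R f_+\rho f_+^*\,dx\le\pi\Lambda\int_\R f_+Bf_+^*\,dx=\pi\Lambda\|p\|^2 .
\end{equation}
The integral over $|z|>1$ equals $\pi\sum(k+\frac12)|c_k|^2$. By the Cauchy--Schwarz inequality, for $|z|\ge2$,
\begin{equation}\label{far}
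|f(z)|^2\le3\Lambda/|z|,\qquad\text{and}\qquad |f(z)|^2\le\Lambda/|z|^3\quad\text{if }\deg p<n .
\end{equation}

For $z,w$ in the same half plane we have the standard Dirichlet space estimate
\[
|f(z)-f(w)|^2\le\frac1\pi\log\frac{|z-\bar w|^2}{4\Im z\,\Im w}\iint|f'|^2,
\]
which is the Cauchy--Schwarz inequality for Taylor coefficients after mapping to a disc. With $w=\pm2i$ it gives $|f(z)|^2\le C\Lambda\log(4/|y|)$ for $|z|\le3$. We now apply Lemma \ref{lem:dbar}(a) to $p\widetilde G^{-1}$, which has the same modulus as $f$, and get $|f(z)|^2\le C\Lambda\log\Lambda$ for $|z|\le2$. Together with \eqref{far} and \eqref{extremal}, this is the upper bound in (i).

We record two further consequences of \eqref{far} and \eqref{control}:
\begin{equation}\label{range}
\|p\|^2\le2\int_{-12}^{12}pWp^*\,dx\quad(\deg p\le n),\qquad
\|xp\|^2\le5\|p\|^2\quad(\deg p<n).
\end{equation}

\subsection{Lower bound for the kernel}

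For $\deg p\le n$ and $f=pG^{-1}$ we have
\begin{equation}\label{area}
\|p\|^2\le C\Lambda\iint_{|z|<3}|f|^2 .
\end{equation}
Indeed, on $[-2,2]$ we use $B\le I$ and Lemma \ref{lem:dbar}(a). For $|x|\ge2$ we use \eqref{control} and the bound $|f(x)|^2\le C|x|^{-1}\iint_{1<|z|<3}|f|^2$, which holds because $z^{1/2}f$ is analytic in $1<|z|\le\infty$.

Fix $z_0\in\C$ and a unit vector $\xi$. Below we choose a function $u_0$ with $u_0(z_0)=\xi^*$ and $\dbar_\rho u_0=0$ near $z_0$. We solve $\dbar_\rho u=g:=(\dbar_\rho u_0)/(z-z_0)$ by Lemma \ref{lem:dbar}(b), with some $\gamma<\frac12$, and we put
\[
p=\big(u_0-(z-z_0)u\big)\widetilde G .
\]
Then $p$ is entire. Since $u$ is continuous near $z_0$, we have $p(z_0)\widetilde G(z_0)^{-1}=\xi^*$. Our $u_0$ will be $O(|z|^{-1/2})$, so $|p|^2|z|^{-2n-3-2\gamma}$ is integrable near infinity. Hence $p$ is a polynomial of degree at most $n$.

If $|z_0|\le3$, take $d$ and $\Psi$ from Lemma \ref{lem:dbar}(a). Let $u_0=\chi\,\xi^*\Psi(z_0)^{-1}\Psi$, where $\chi$ is a cutoff function supported in $\mathbb D_0$ and equal to $1$ for $|z-z_0|\le d/2$. Then $|g|\le Cd^{-2}\mathbf 1_{\mathbb D_0}$. We choose $\gamma=1/\log\Lambda$, so that $\omega^\gamma\le C$ for $|z|\le3$. This gives $\iint_{|z|<3}|u|^2\le C\log\Lambda$. By \eqref{area}, $\|p\|^2\le C\Lambda\log\Lambda$.

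If $|z_0|>3$, we use $\check G(z)=z^{-1/2}G(z)$, which is analytic in $|z|>1$. Let
\[
u_0=\chi\,\xi^*\widetilde G(z_0)\check G(z_0)^{-1}\check G\,\widetilde G^{-1},
\]
where $\chi=0$ for $|z|\le\frac32$ and $\chi=1$ for $|z|\ge2$. Then $|u_0|=\chi|z_0/z|^{1/2}$ and $|g|\le C|z_0|^{-1/2}\mathbf 1_{|z|\le2}$. We take $\omega=1+|z|^2$ and $\gamma=\frac14$, and get $\iint_{|z|<3}|u|^2\le C/|z_0|$. By \eqref{area}, $\|p\|^2\le C\Lambda|z_0|$.

In both cases, \eqref{extremal} with the vector $\widetilde G(z_0)^{-1}\xi$ gives the lower bound in (i).

\subsection{Polynomials, norms and zeros}

Let $\boldsymbol\Pi$ be the block column with entries $\Pi_0,\dots,\Pi_{n-1}$. The three term recurrence relation reads
\begin{equation}\label{rec}
(z-\mathcal J_n)\boldsymbol\Pi(z)=\mathbf e_nA_n\Pi_n(z).
\end{equation}
Here $\mathcal J_n$ is the Hermitian truncated block Jacobi matrix, $\mathbf e_n$ is the last block column of the identity, $A_n$ is invertible, and $\det(z-\mathcal J_n)=\det P_n(z)$, see \cite{DPS}. By \eqref{range}, $\|\mathcal J_n\|\le\sqrt5$ and $\|A_n\|\le\sqrt5$. Therefore
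\[
\Pi_n(z)^*\Pi_n(z)\le K_n(z,z)\le\big(1+5d_n(z)^{-2}\big)\,\Pi_n(z)^*\Pi_n(z).
\]
With (i), this gives the bounds for $\Phi_n$. The bounds for $\mathcal H_n$ follow by letting $z\to\infty$ in (i). This proves (ii).

For (iii), consider the signed measure $\sigma=\nu_n+\frac r2\delta_0-\tr\rho\,dx$, which has total mass zero. Let $\Sigma(x)=\sigma((-\infty,x])$ and $u(z)=\int\log|z-x|\,d\sigma(x)$. By \eqref{lapdet} and Liouville's theorem, $u$ equals $\log|\det(z^{1/2}\Pi_nG^{-1})|$ minus its limit at infinity. So (ii) gives $|u|\le Cr\log\Lambda$ when $y\ge1/\Lambda$ or $|z|\ge4$.

Gradient estimates for harmonic functions give $|\nabla u|\le Cr\,y^{-1}\log\Lambda$ for $y\ge y_0:=2/\Lambda$, and $|\nabla u|\le Cr\,y^{-2}\log\Lambda$ for $y\ge5$. The conjugate function $\int\arg(z-x)\,d\sigma(x)$ vanishes at infinity, and it is $-\pi$ times the Poisson integral of $\Sigma$. Integrating along vertical lines, we see that this Poisson integral is bounded by $Cr\log^2\Lambda$ at height $y_0$.

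Let $\mu=\sup|\Sigma|$. The function $\Sigma(x)+r\Lambda x$ is non-decreasing. So there is an interval of length $6y_0$ on which either $\Sigma\ge\mu-13r$ or $-\Sigma\ge\mu-13r$. Seen from height $y_0$ above its midpoint, this interval has harmonic measure $\frac2\pi\arctan3>\frac34$. The Poisson integral at that point therefore has modulus at least $\mu/2-13r$. Hence $\mu\le Cr\log^2\Lambda$, which proves (iii).

\subsection{Hankel determinants}

We return to the original scale, so that $\|A_n\|\le\sqrt5R$. The first inequality in (iv) follows from \eqref{HT} for the solution of mass $n$, because $W\le H$ implies $Z_n(W)\le Z_n(H)$.

For the second one, put $G^0_\pm=\sqrt{\pi/R}\,(A_n\Pi_n\pm iR\,\Pi_{n-1})$. The Christoffel--Darboux formula, which follows from \eqref{rec}, takes the form
\[
G^0_+(w)^*G^0_+(z)-G^0_-(w)^*G^0_-(z)=2\pi i(\bar w-z)K_{n-1}(w,z).
\]
Taking $w=z$ shows that $G^0_\pm$ is invertible for $\pm y>0$, and that $|G^0_+\xi|=|G^0_-\xi|$ on $\R$. The matrices $\Pi_n(x)$ and $\Pi_{n-1}(x)$ have no common null vector, by the recurrence. So $G^0_\pm$ are invertible on $\R$ too, and $G^0$ is a polynomial potential of mass $n$ with $K^{G^0}=K_{n-1}$. A reproducing kernel determines the moment matrix, so Lemma \ref{lem:poly} gives $Z_n(W)=(2\pi)^{nr}e^{\mathcal S(G^0)}$.

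By (i) and (E2), on the real line
\[
h^0=\frac\pi R\big(\Pi_n^*A_n^*A_n\Pi_n+R^2\,\Pi_{n-1}^*\Pi_{n-1}\big)\le5\pi R\,K_n(x,x)\le5\pi L\,W^{-1}.
\]
Thus $(5\pi L)^{-1/2}G^0$ satisfies (E2), and Theorem \ref{th:eq} gives $-\mathcal E_n\le\mathcal S(G^0)+nr\log(5\pi L)$. This is (iv), after enlarging $C$.\qed

\section{Proof of Theorem \ref{th:vary}}

On a disc $|z-x_0|\le d$ with real center we use the barrier
\begin{equation}\label{barrier}
b(z)=d^{-2}\big((x-x_0)^2-y^2+2d|y|\big).
\end{equation}
It is non-negative, it is at least $1$ on the boundary circle, and $\Delta b=4d^{-1}\delta_\R$.

\begin{lemma}\label{lem:bar}
Let $F$ be a matrix function that is analytic in the upper half of this disc and continuous on its closure. Suppose that $\|F\|\le e^\beta$ with $\beta\ge1$, and that $\|F(x)\|\le1+(x-x_0)^2/d^2$ on the diameter. Then $\|F(x_0+iy)\|\le e^{2\beta y/d}$ for $0<y<d$.
\end{lemma}

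\begin{proof}
The function $\log\|F\|-\beta b$ is subharmonic in the half disc and non-positive on its boundary.
\end{proof}

(i) By \eqref{growth} and Assumption \ref{ass}(a), there is a fixed $R$ such that $\|B(x)\|\le e^{-N}/|x|$ for $|x|\ge R$. It remains to bound $\rho$ on $[-R,R]$. The function
\begin{equation}\label{F}
F(z)=G(z)W_N(z)G(\bar z)^*
\end{equation}
is analytic above $\R$, with boundary values $F_+=BU$. By \eqref{growth} and Assumption \ref{ass}(b), Lemma \ref{lem:bar} applies at every $x_0\in[-R,R]$, with a fixed $d$ and $\beta=O(N)$.

For almost every $x_0$, condition (E3) holds and $G'(x_0\pm iy)\to G'_\pm(x_0)$. Let $e$ be a unit eigenvector of $\rho(x_0)$ with eigenvalue $\lambda>0$. Then $B(x_0)e=e$, so the function $u=e^*F\,U(x_0)^{-1}e$ satisfies
\[
u(x_0)=1,\qquad u'(x_0)=e^*B'(x_0)e-2\pi i\lambda .
\]
Since $e^*B'e$ is real, $|u(x_0+iy)|=1+2\pi\lambda y+o(y)$. The lemma now gives
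\begin{equation}\label{slope}
\lambda\le\frac{\beta}{\pi d}=O(N).
\end{equation}

(ii) We keep the same $R$. Fix $\varepsilon>0$ and take $d=e^{-\varepsilon N}$. In \eqref{F}, replace $W_N$ by its Taylor polynomial of degree $k\ge1$ at $x_0$. This changes neither $F_+(x_0)$ nor $F_+'(x_0)$, and we still have $\beta=O(N)$. On the diameter, $\|F(x)\|\le1+C_ke^{CN}|x-x_0|^{k+1}$, with $C$ independent of $k$. If $\varepsilon(k+1)>C$, Lemma \ref{lem:bar} applies for large $N$, and we get $\rho=O(Ne^{\varepsilon N})$. Here $\varepsilon$ is arbitrary.

(iii) With the exponents $a,b$ of the statement, take $R=t^{2/b}$. For large $n$, \eqref{growth} gives $\|B(x)\|\le e^{-|x|^b/2}$ for $|x|\ge R$. The argument of (i) applies with a fixed $d$ and $\beta=O(t\log R+R^a)$, so $\Lambda=n^{O(1)}$.\qed

\begin{remark}
Suppose that $W_N$ is analytic and $B=I$ on an open interval. Then \eqref{F} has unitary boundary values $U$ there, and it extends across the interval by reflection. So $\rho_N$ is real analytic on such an interval, and its pointwise values in \eqref{sine} are well defined.
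\end{remark}

\section{Proof of Theorems \ref{th:sine} and \ref{th:weak}}

\subsection{A criterion for the sine kernel}

\begin{proposition}\label{prop:sine}
Under Assumption \ref{ass}, suppose that along a sequence of values of $N$ we have $N^{-1}\rho_N(x_N+s/N)\to\varrho$ locally uniformly in $s$, where $\varrho$ is a constant positive definite matrix. Then \eqref{sine} holds along this sequence.
\end{proposition}

\begin{proof}
We replace $W_N(x)$ by $W_N(x_N+x/N)$, which divides $\rho_N$ and $\mathcal K_N$ by $N$. By Theorem \ref{th:vary}, $\rho_N$ is now uniformly bounded. On any fixed interval, $B=I$ for large $N$. Passing to equivalent potentials, we may assume that $\varrho=\operatorname{diag}(\varrho_j)$ and $U(0)=I$. Then $U(x)\to e^{-2\pi i\varrho x}$ locally uniformly.

Let $\mathcal V_N$ be the space of boundary functions $f_+$, where $f=pG_N^{-1}$ and $\deg p\le N$, with squared norm $\int f_+Bf_+^*$. Its reproducing kernel is $\mathcal K_N$. Let $\mathcal V\subset L^2(\R,\C^r)$ consist of the functions whose $j$-th component has Fourier spectrum in $[0,2\pi\varrho_j]$ for every $j$. Its reproducing kernel is $\mathbb S_\varrho(x-x')$.

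\emph{Step 1: every bounded sequence in $\mathcal V_N$ has a subsequence that converges locally uniformly to an element of $\mathcal V$.}
By \eqref{Dir} the Dirichlet integrals are bounded, and the boundary values are bounded in $L^2_{\rm loc}(\R)$. So the functions are bounded in $L^2_{\rm loc}(\C)$. By Lemma \ref{lem:dbar}(a), the functions $p\widetilde G_N^{-1}$ are locally bounded and equicontinuous.

A limit $f$ is analytic off $\R$, has finite Dirichlet integral, and satisfies $f_+\in L^2$ and $f_-=f_+e^{-2\pi i\varrho x}$. Moreover
\[
\|f(\cdot\pm iy)-f_\pm\|_{L^2}^2\le y\iint|f'|^2 .
\]
The Fourier transform of $f(\cdot\pm iy)$ is $e^{\mp ky}$ times that of $f_\pm$. This bound therefore forces $f_+$ to have non-negative spectrum and $f_-$ to have non-positive spectrum. Hence $f_+\in\mathcal V$.

\emph{Step 2: every element of a dense subset of $\mathcal V$ is a limit in $L^2(\R)$ of functions in $\mathcal V_N$.}
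Let the Fourier transform of each component $\psi_j$ of $\psi$ be smooth, with compact support in $(0,2\pi\varrho_j)$. Put $\widetilde\psi=\psi(z)$ for $y\ge0$ and $\widetilde\psi=\psi(z)e^{2\pi\varrho y}$ for $y<0$. This function decays faster than every power in $\C$. By dominated convergence,
\[
g_N:=\dbar_{\rho_N}\widetilde\psi=i\pi\widetilde\psi\,(\varrho-\rho_N)\mathbf 1_{y<0}
\qquad\text{satisfies}\qquad\iint|g_N|^2(1+|z|^2)^2\to0 .
\]

Fix a smooth scalar function $\phi\ge0$ with compact support, such that $\phi I\le\varrho/2$ and $\gamma=\int\phi>0$. Let $G^\phi(z)=\exp\int\log(z-x)\phi(x)\,dx$, so that $|G^\phi|^2\asymp(1+|z|^2)^\gamma$. For large $N$ we have $\rho_N-\phi I\ge0$, and
\[
\dbar_{\rho_N-\phi I}\,(u\widetilde G^\phi)=(\dbar_{\rho_N}u)\,\widetilde G^\phi .
\]
Lemma \ref{lem:dbar}(b), applied to $\rho_N-\phi I$ with $\omega=1+|z|^2$, therefore gives $u_N$ with
\[
\dbar_{\rho_N}u_N=g_N,\qquad \iint|u_N|^2\le C\iint|g_N|^2(1+|z|^2)^2\to0 .
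\]
By the equation, $\dbar u_N\to0$ in $L^2(\C)$ as well. So $u_N\to0$ in $W^{1,2}(\C)$, and its trace tends to zero in $L^2(\R)$. The entire function $(\widetilde\psi-u_N)\widetilde G_N$ is a polynomial of degree at most $N$, because $\widetilde\psi-u_N\in L^2(\C)$. Thus $\psi_N=\psi-u_N|_\R$ belongs to $\mathcal V_N$ and tends to $\psi$ in $L^2(\R)$. By Step 1 the convergence is also locally uniform.

\emph{Step 3.} Let $x'_N\to x'$, and put $k_N=\xi^*\mathcal K_N(x'_N,\cdot)$ for a fixed vector $\xi$. By Step 1, point evaluations on $\mathcal V_N$ are locally uniformly bounded, so $k_N$ is bounded in $\mathcal V_N$. Let $k\in\mathcal V$ be a subsequential limit. Then $k_NB\to k$ weakly in $L^2$. Passing to the limit in $\int\psi_NBk_N^*=\psi_N(x_N')\xi$ gives $\int\psi k^*=\psi(x')\xi$ for all $\psi$ in Step 2. Hence $k=\xi^*\mathbb S_\varrho(x'-\cdot)$, and the proposition follows.
\end{proof}

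\subsection{Proof of Theorem \ref{th:sine}}

We compare the $g$-functions for consecutive values of $N$. Put
\[
F_N^\pm(z)=G_N(z)e^{-NV(z)/2}\quad(\pm y>0),\qquad
T_N=G_NG_{N+1}^{-1}=F_N^\pm e^{-V/2}(F_{N+1}^\pm)^{-1}.
\]
In a real neighborhood of $J$ we have $B=I$, so the boundary values of $F_N^\pm$ are unitary.

\emph{Bounds.} We have $\|G_N^{\pm1}\|\le e^{CN}$ on compact sets. For $G_N$ this is \eqref{growth}. For the inverse it follows from Theorem \ref{th:main}(i) and $K_N(z,z)\ge\mathcal H_0^{-1}\ge e^{-CN}I$. By Lemma \ref{lem:bar} and reflection, each of $F_N^+$ and $F_N^-$ extends analytically to a fixed complex neighborhood of $J$, where
\begin{equation}\label{type}
\|F_N^\pm(z)\|,\ \|F_N^\pm(z)^{-1}\|\le e^{CN|y|}.
\end{equation}

Since $V$ is bounded below, $W_{N+1}\le CW_N$. By \eqref{extremal} and Theorems \ref{th:main}(i) and \ref{th:vary}(i), this gives $\|T_N\|\le N^2$ for large $N$. On the real line near $J$ we have $\|T_{N\pm}\|\le C$. Lemma \ref{lem:bar}, in each half plane, then gives $\|T_N(z)\|\le CN^{C|y|}$ near $J$. So $\|T_N\|^2\le CN^{1/2}$ in a sufficiently small fixed complex neighborhood $O$ of $J$.

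\emph{A telescoping sum.} Let $X_N^\pm=F_N^\pm e^{-V}(F_N^\pm)^{-1}$. On $O\cap\R$ we have $T_{N\pm}T_{N\pm}^*=X_N^\pm$ and $T_{N\pm}^*T_{N\pm}=X_{N+1}^\pm$. So in $O$, formula \eqref{lapT} becomes
\[
\Delta\|T_N\|_2^2=4\|T_N'\|_2^2+4\pi(q_N-q_{N+1})\,\delta_\R,\qquad q_N=\tr(\rho_NX_N^+)=O(N).
\]
We test this against a fixed function $0\le\chi\in C_c^\infty(O)$, equal to $1$ near $J$, and sum over $N$. The boundary terms telescope, and we obtain
\[
\sum_{N=M}^{2M}\iint\chi\,\|T_N'\|_2^2\le CM^{3/2}.
\]
Hence $\iint\chi\|T_N'\|_2^2\le N^{3/4}$ for all but $O(M^{3/4})$ integers $N\in[M,2M]$. This inequality defines our set of density one. For $N$ in this set, let $J_N$ consist of the points $x\in J$ such that
\begin{equation}\label{good}
\iint_{|z-x|<N^{-11/12}}\|T_N'\|_2^2\le N^{-1/12}.
\end{equation}
Fubini's theorem and Chebyshev's inequality give $|J\setminus J_N|\le2N^{-1/12}$.

\emph{The local limit.} Let $x_N\in J_N$. By \eqref{type}, every subsequence has a further subsequence along which $x_N\to x_0$, and $F_N^\pm$ and $F_{N+1}^\pm$, evaluated at $x_N+s/N$, converge locally uniformly for $s\in\C$. The limits $F^\pm(s)$ of $F^\pm_N$ are entire, invertible, of exponential type, and unitary on $\R$.

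By \eqref{good}, the limit of $T_N(x_N+s/N)$ is constant in each half plane. So $F^\pm(s)e^{-V(x_0)}F^\pm(s)^{-1}$ is constant, which means that $F^\pm(0)^{-1}F^\pm(s)$ commutes with $V(x_0)$. As the eigenvalues of $V(x_0)$ are simple, both of these functions are diagonal in its eigenbasis. Their diagonal entries are entire functions of exponential type, without zeros and of modulus one on $\R$. Hence they have the form $e^{i\alpha s}$ with $\alpha$ real.

It follows that $U_N=F_N^+(F_N^-)^{-1}$, evaluated at $x_N+s/N$, converges together with its derivative to $F^+(0)e^{isD}F^-(0)^{-1}$, for a constant Hermitian matrix $D$. Therefore $N^{-1}\rho_N(x_N+s/N)$ converges locally uniformly to a constant $\varrho\ge cI$. Proposition \ref{prop:sine} gives \eqref{sine} along the subsequence, and hence along the whole sequence.\qed

\subsection{Proof of Theorem \ref{th:weak}}

Let $t=N+\frac12$. Let $G^0$ be the scalar $g$-function of mass $t$ for the weight $e^{-tv}$, with jump $U^0$ and density $t\eta$. The function $\eta$ is continuous \cite{DKM}, so $\eta\ge\eta_0>0$ near $J$. In what follows, the neighborhood of $J$ shrinks finitely many times.

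By Theorem \ref{th:vary} and the first inequality in \eqref{range}, the norms defined by $W_N$ and by $e^{-tv}I$ on polynomials of degree at most $N$ agree up to a factor $e^{C\tau_N}$. By \eqref{extremal} and Theorem \ref{th:main}(i), we get $\|(G_N/G^0)^{\pm1}\|\le e^{C\tau_N}$.

Let $\widehat F$ be the quotient of \eqref{F} by the corresponding scalar function for $e^{-tv}$. Then $\|\widehat F^{\pm1}\|\le e^{C\tau_N}$ in a complex neighborhood of $J$, and $\widehat F_+=BU/U^0$ near $J$. The argument that led to \eqref{slope}, applied to $\widehat F$, gives
\begin{equation}\label{upper}
\rho_N\le(t\eta+C\tau_N)I\qquad\text{near }J .
\end{equation}

Next we show that $B=I$ near $J$. The function $w=\log|\det\widehat F|$ is continuous across $\R$, where it equals $\log\det B\le0$. It satisfies $|w|\le\beta:=Cr\tau_N$, and by \eqref{lapdet},
\[
\Delta w=4\pi\tr(\rho_N-t\eta I)\,\delta_\R .
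\]
At real points where $w<0$, the matrix $\rho_N$ is singular by (E3). There \eqref{upper} gives $\tr(\rho_N-t\eta I)\le-t\eta_0+Cr\tau_N$.

Take the barrier \eqref{barrier} on a disc of fixed small radius, centered at a real point $x_0$ near $J$. If $\varepsilon_0$ is small, then $w+\beta b$ is superharmonic on the open set where it is negative. It is non-negative on the boundary circle, so this set is empty by the minimum principle. Hence $w(x_0)=0$, which means $B(x_0)=I$.

Now $\widehat F_+^{-1}=U^0U^{-1}$ is unitary, so Lemma \ref{lem:bar} applies to $\widehat F^{-1}$. For any unit vector $e$, the function $e^*\widehat F_+(x_0)\widehat F^{-1}e$ has value $1$ and derivative $2\pi i(e^*\rho_Ne-t\eta)$ at $x_0$. As in \eqref{slope}, we conclude that $t\eta-e^*\rho_Ne\le C\tau_N$. Together with \eqref{upper}, this proves \eqref{weak}.

Part (i) follows from \eqref{weak} and Proposition \ref{prop:sine}, by passing to subsequences along which $x_N$ converges. For (ii) we take $M_N=e^{-\varepsilon NV_1}$ and $\tau_N=\varepsilon N$. The fixed data in the hypotheses can be chosen independently of small $\varepsilon$. Then \eqref{weak} gives $\rho_N\ge(\eta_0-C\varepsilon)NI$ near $J$, as required.\qed

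\section{Conclusions and outlook}

We have shown that every matrix weight in our class has an equilibrium problem, in which the Szeg\H o--Widom constant takes the place of the logarithmic energy. Its solution describes the MVOPs for any dependence on $N$ allowed by Assumption \ref{ass}.

The results have three limitations. First, Theorem \ref{th:main} holds up to powers of $\Theta$, so it does not contain the strong asymptotics that \cite{DR,Lah,Alv} obtain for their particular weights, and it does not give limits of recurrence coefficients. Second, the problem for $e^{-NV}$ does not reduce by scaling to a problem independent of $N$, as it does when $r=1$, and we do not claim that $\rho_N/N$ converges. What Theorem \ref{th:main}(iii) shows is that, under Assumption \ref{ass}, the zeros have a limit distribution exactly when $N^{-1}\tr\rho_N\,dx$ does. Third, we have not decided whether the exceptional sets in Theorem \ref{th:sine} are needed. We have also not treated local statistics where $\rho_N$ has intermediate rank, or where its rank changes. Both questions call for a regularity theory for the free boundary in \eqref{EL}.

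\begin{thebibliography}{99}

\bibitem{Alv} V. Alves. Asymptotics of matrix orthogonal polynomials with non-scalar varying exponential weights. arXiv:2611.12262.

\bibitem{Ber1} R. J. Berman. Bergman kernels for weighted polynomials and weighted equilibrium measures of $\C^n$. \emph{Indiana Univ. Math. J.} 58 (2009).

\bibitem{Ber2} R. J. Berman. From Monge--Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit. \emph{Math. Z.} 291 (2019).

\bibitem{BGK} M. Bertola, A. Groot and A. B. J. Kuijlaars. Critical measures on higher genus Riemann surfaces. arXiv:2207.02068.

\bibitem{Bla} H.-P. Blatt. On the distribution of simple zeros of polynomials. \emph{J. Approx. Theory} 69 (1992).

\bibitem{BP} L. Bruni Bruno and F. Piazzon. A pluripotential theoretic framework for polynomial interpolation of vector-valued functions and differential forms. arXiv:2504.06745.

\bibitem{Cha} C. Charlier. Matrix orthogonality in the plane versus scalar orthogonality in a Riemann surface. \emph{Trans. Math. Appl.} 5 (2021).

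\bibitem{CS} R. R. Coifman and S. Semmes. Interpolation of Banach spaces, Perron processes, and Yang--Mills. \emph{Amer. J. Math.} 115 (1993), 243--278.

\bibitem{DPS} D. Damanik, A. Pushnitski and B. Simon. The analytic theory of matrix orthogonal polynomials. \emph{Surv. Approx. Theory} 4 (2008), 1--85.

\bibitem{DKR} A. Dea\~no, A. B. J. Kuijlaars and P. Rom\'an. Asymptotics of matrix valued orthogonal polynomials on $[-1,1]$. \emph{Adv. Math.} 423 (2023), 109043.

\bibitem{DR} A. Dea\~no and P. Rom\'an. Asymptotics of matrix orthogonal polynomials on the real line. arXiv:2508.04908.

\bibitem{DKM} P. Deift, T. Kriecherbauer and K. T.-R. McLaughlin. New results on the equilibrium measure for logarithmic potentials in the presence of an external field. \emph{J. Approx. Theory} 95 (1998), 388--475.

\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides and X. Zhou. Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory. \emph{Comm. Pure Appl. Math.} 52 (1999), 1335--1425.

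\bibitem{Don} S. K. Donaldson. Boundary value problems for Yang--Mills fields. \emph{J. Geom. Phys.} 8 (1992), 89--122.

\bibitem{Eph} L. Ephremidze. An elementary proof of the polynomial matrix spectral factorization theorem. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 144 (2014), 747--751.

\bibitem{GR} A. A. Gonchar and E. A. Rakhmanov. Equilibrium measure and the distribution of zeros of extremal polynomials. \emph{Mat. Sb.} 125 (1984), 117--127.

\bibitem{GK} A. Groot and A. B. J. Kuijlaars. Matrix-valued orthogonal polynomials related to hexagon tilings. arXiv:2104.14822.

\bibitem{Hor} L. H\"ormander. $L^2$ estimates and existence theorems for the $\dbar$ operator. \emph{Acta Math.} 113 (1965), 89--152.

\bibitem{Lah} S. Lahiry. Matrix Szeg\H o function and matrix orthogonal polynomials for multiple cuts. arXiv:2608.11043.

\bibitem{Lem} L. Lempert. Noncommutative potential theory. arXiv:1610.03523.

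\bibitem{Lub} D. S. Lubinsky. Universality limits in the bulk for arbitrary measures on compact sets. \emph{J. Anal. Math.} 106 (2008), 373--394.

\bibitem{MS} H. N. Mhaskar and E. B. Saff. Where does the sup norm of a weighted polynomial live? \emph{Constr. Approx.} 1 (1985), 71--91.

\bibitem{ST} E. B. Saff and V. Totik. \emph{Logarithmic Potentials with External Fields}. Springer, 1997.

\bibitem{Wid} H. Widom. Asymptotic behavior of block Toeplitz matrices and determinants. II. \emph{Adv. Math.} 21 (1976), 1--29.

\bibitem{WM} N. Wiener and P. Masani. The prediction theory of multivariate stochastic processes. I. \emph{Acta Math.} 98 (1957), 111--150.

\end{thebibliography}

\end{document}
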